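\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Q}{{\cal Q}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{\bf Two-Loop Corrections to the Neutrino Electromagnetic Vertex in a Background of Massive Electrons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In models with charged scalar bosons an electron background induces a chirality flipping form factor $F_1$ in the neutrino electromagnetic vertex. We calculate $F_1$ and the photon self-energy at two loops for soft photons, at arbitrary temperature, chemical potential and electron mass. In a degenerate gas the results are elementary functions, and $F_1$ is proportional to the longitudinal self-energy times the derivative of the chemical potential with respect to the electron mass. The known massless and non-relativistic self-energies are recovered as limits. We obtain the plasmon decay rates of a degenerate gas at next-to-leading order in $\alpha$ for any Fermi velocity, including the Standard Model rate.
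\end{abstract}

\section{Introduction}

A neutrino in a plasma couples to photons through the electrons of the medium \cite{dnp}. This coupling lets plasmons decay into neutrino pairs, which cools red giants and white dwarfs. The rates in use for the Standard Model (SM) and for a neutrino magnetic moment rest on the one-loop photon self-energy \cite{bs,hrw,esposito}.

Models with charged scalars can give neutrinos large magnetic moments \cite{models,xu}. Riotto \cite{riotto} studied their $\nu\nu\gamma$ vertex in a gas of electrons at one loop. He found that the magnetic moment is not appreciably enhanced, but that a new chirality flipping form factor $F_1$ appears, which couples only to longitudinal photons. He also estimated its contribution to plasmon decay. The electron loop behind $F_1$ is the one that mixes a light scalar with the plasmon. Its one-loop value is well known \cite{chin,hl} and enters current stellar bounds \cite{debru}. The effect of dressing the propagators in that loop was examined in ref.~\cite{dgl}.

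Complete two-loop results for the soft photon self-energy exist in two limits. For massless electrons they were obtained from Feynman diagrams in refs.~\cite{ccs,gorda}, and transport equations were used for the same purpose in ref.~\cite{ekstedt}. For non-relativistic electrons the exchange correction is a classic result \cite{np,nr}. Neither limit describes a degenerate star, where the Fermi velocity is typically $0.7$. The massless calculation also says nothing about $F_1$, which is proportional to the electron mass. Small-mass expansions have been carried out at one loop \cite{cm,ff}, and ref.~\cite{ff} points out that the mass dependence at two loops remains to be computed.

In this paper we calculate $F_1$ and both photon self-energies at two loops, with no expansion in the electron mass. The method is the relativistic Landau theory of Baym and Chin \cite{bc}. We give the results as integrals over the electron and positron distributions, and evaluate them in closed form for a degenerate gas. There we find
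\begin{equation}
F_1=-\frac{G_S}{e}\left(\frac{\partial\mu}{\partial m}\right)_{\!n}\Pi_L
\label{intro}
\end{equation}
for every phase velocity of the photon. Here $G_S$ is the scalar neutrino--electron coupling, $\Pi_L$ is the longitudinal self-energy, and $\mu$, $m$, $n$ are the electron chemical potential, mass and density. Both factors are given explicitly through relative order $\alpha$. To our knowledge the two-loop $F_1$, the two-loop self-energies at arbitrary mass, and the resulting decay rates are new.

As in ref.~\cite{riotto}, the ions are treated as a uniform neutralizing background.

Section 2 defines the couplings. Section 3 contains the calculation of the form factors, and Section 4 applies them to plasmon decay. Our conclusions are in Section 5. The integrals and the comparison with known limits are collected in the Appendix.

\section{The model}

We take the $R$-parity violating interaction of ref.~\cite{riotto},
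\begin{equation}
{\cal L}=\lambda_{131}\,\tilde\tau_L\,\bar e_R\nu_{eL}
-\lambda_{123}\,\tilde\tau_R^*\,\overline{\nu_\mu^c}\,e_L+{\rm h.c.}
\end{equation}
The staus have masses $m_{13}$, $m_{23}$ and mixing angle $\theta_3$, and are much heavier than any scale of the medium. Integrating them out and making a Fierz rearrangement gives
\begin{align}
{\cal L}_{\rm eff}={}&-\Big[G_S\,(\overline{\nu_\mu^c}L\nu_e)\,\bar\psi(1-\gamma_5)\psi
+(\overline{\nu_\mu^c}\sigma^{\alpha\beta}L\nu_e)\Big(G_T\,\bar\psi\sigma_{\alpha\beta}\psi+\frac{\mu_\nu}{2}F_{\alpha\beta}\Big)+{\rm h.c.}\Big]\nonumber\\
&-\sum_{\rm flavours}(\bar\nu\gamma^\alpha L\nu)\,\bar\psi\gamma_\alpha(G_V-G_A\gamma_5)\psi .
\label{Leff}
\end{align}
Here $\psi$ is the electron field, $L=(1-\gamma_5)/2$, and $\mu_\nu$ is the vacuum transition moment. At tree level
\begin{equation}
G_T=\frac{G_S}{2},\qquad
|G_S|=\frac18\left|\lambda_{123}\lambda_{131}\sin2\theta_3\left(\frac1{m_{13}^2}-\frac1{m_{23}^2}\right)\right| .
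\end{equation}
The coupling $G_V$ is the sum of the SM value $\sqrt2\,G_FC_V$ and a stau exchange term. What follows depends only on eq.~(\ref{Leff}), so it applies to any model with heavy charged scalars.

Beyond one loop the couplings need a precise definition. We take $m$ to be the pole mass and $e$ the physical charge of the electron, with $e^2=4\pi\alpha$. We normalize $\bar\psi\psi$ so that a constant term $\phi\,\bar\psi\psi$ in the Hamiltonian shifts $m$ by $\phi$. We include the vacuum charge radius in $G_V$. This is allowed for plasmon decay, because on the plasmon shell the charge radius and the medium term of the vertex are both proportional to $q^2$. Thus $G_S$ and $G_V$ are the couplings measured in neutrino--electron scattering at zero momentum transfer. Their radiative corrections in terms of the $\lambda$'s do not depend on the medium.

\section{Calculation of the vertex functions in the medium}

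Let $u^\mu$ be the four-velocity of the medium, and let $q^\mu=(\Omega,\boldsymbol{\Q})$ be the photon momentum in its rest frame. The vertex is defined by ${\cal L}=-\bar\nu\,\Gamma_\mu\nu A^\mu$. It is obtained by replacing each electron bilinear in eq.~(\ref{Leff}) by its one-photon-irreducible expectation value in the field $A^\mu$.

We therefore need the response to a potential $U=eA_0$, a transverse potential $A_\perp$ and a mass shift $\phi$:
\begin{equation}
\delta\av{\psi^\dagger\psi}=\chi\,U+\chi_S\,\phi,\qquad
\delta\av{\bar\psi\gamma_\perp\psi}=-\chi_T\,eA_\perp ,
\end{equation}
where $\gamma_\perp$ is the spatial component along $A_\perp$. By time reversal $\chi_S$ is also the response of $\bar\psi\psi$ to $U$. The photon self-energies are
\begin{equation}
\Pi_L=\frac{q^2}{\Q^2}\,e^2\chi,\qquad \Pi_T=e^2\chi_T .
\end{equation}
We take $q$ time-like and soft, that is, small compared with the typical electron momentum $p$. The retarded functions at space-like $q$ follow by analytic continuation.

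\subsection{The response of the background at two loops}

We label an electron ($c=1$) or positron ($c=-1$) of momentum ${\bf k}$ by a single index. We write $E=\sqrt{k^2+m^2}$ and $\int_1=2\sum_{c_1}\int d^3k_1/(2\pi)^3$.

The spin-averaged interaction energy of two particles at order $e^2$ is their forward scattering amplitude. The direct term is one-photon reducible and belongs to the photon propagator. The exchange term of two electrons is
\[
\frac14\,\frac{e^2}{4E_1E_2}\,
\frac{{\rm tr}\,[(\not\!k_1+m)\gamma^\mu(\not\!k_2+m)\gamma_\mu]}{(k_1-k_2)^2},
\]
and the trace equals $8(2m^2-k_1\cdot k_2)$. Crossing gives the annihilation term for an electron and a positron. Together they yield the known Landau function \cite{bc,ap}
\begin{equation}
f_{12}=\frac{e^2}{4E_1E_2}\left[1-\frac{m^2}{c_1c_2\,k_1\cdot k_2-m^2}\right].
\label{f}
\end{equation}
Forward scattering on thermal photons adds $e^2T^2/6$ to $m^2$ \cite{dh}. The quasiparticle energies and equilibrium distributions are then
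\begin{equation}
\epsilon_1=E_1+\frac{e^2T^2}{12E_1}+\int_2f_{12}\,n_2,\qquad
n_1=\frac1{{\rm e}^{(\epsilon_1-c_1\mu)/T}+1}.
\label{eps}
\end{equation}
We define
\begin{equation}
w=-\frac{\partial n}{\partial\epsilon},\qquad {\bf v}=\frac{\partial\epsilon}{\partial{\bf k}},\qquad
g=\frac{\boldsymbol{\Q}\cdot{\bf v}}{\Omega-\boldsymbol{\Q}\cdot{\bf v}},\qquad h=1+g .
\end{equation}

The two-loop diagrams are the self-energy and vertex corrections of the electron loop. To extract their soft limit we give the internal photon a mass $\lambda$, with $\Omega,\Q\ll\lambda\ll p$, and follow Landau's analysis \cite{landau,bc}. The limit $q\to0$ is non-uniform only in a product of two electron propagators with momenta $k$ and $k+q$. Such a product differs from its value at $\Q=0$, $\Omega\to0$ by an on-shell term of weight
\[
\frac{n({\bf k})-n({\bf k}+\boldsymbol{\Q})}{\Omega+\epsilon({\bf k})-\epsilon({\bf k}+\boldsymbol{\Q})}\;\longrightarrow\;wg .
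\]
All other parts of a diagram can be evaluated for a uniform, slowly varying perturbation, which leaves the occupation numbers fixed. At an external vertex they give the derivative of $\epsilon$ with respect to the source. Between two pairs of propagators they give $f_{12}$. This step holds at any temperature, since collisions first appear at order $e^4$. The diagrams therefore equal the first iteration of the kinetic equation
\begin{align}
(\Omega-\boldsymbol{\Q}\cdot{\bf v}_1)\,\delta n_1&=w_1\left[\boldsymbol{\Q}\cdot{\bf v}_1\,\delta\epsilon_1-\Omega\,c_1v_{1\perp}\,eA_\perp\right],\nonumber\\
\delta\epsilon_1&=c_1U+\phi\,\partial_m\epsilon_1+\int_2f_{12}\,\delta n_2 ,
\label{kin}
\end{align}
where $\partial_m$ is taken at fixed occupation numbers. The photon distribution is perturbed at order $e^2$ and acts back only at order $e^4$.

The induced density is $\int_1c_1\delta n_1$, and the induced current is $\int_1c_1{\bf v}_1(\delta n_1+w_1\delta\epsilon_1)$. One iteration of eq.~(\ref{kin}) gives
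\begin{align}
\chi_S&=\int_1(cwg\,\partial_m\epsilon)_1+\int_1\!\int_2(cwg)_1\,f_{12}\,\Big(wg\,\frac mE\Big)_2,\label{genS}\\
\chi&=\int_1(wg)_1+\int_1\!\int_2(cwg)_1\,f_{12}\,(cwg)_2,\label{genL}\\
\chi_T&=\int_1(whv_\perp^2)_1+\int_1\!\int_2(cwhv_\perp)_1\,f_{12}\,(cwhv_\perp)_2 .\label{genT}
\end{align}
The single integrals are to be expanded to first order in $e^2$ with eq.~(\ref{eps}). These are the soft response functions through two loops for any $T$, $\mu$ and $m$. For $T>0$ each term is finite as $\lambda\to0$, because the singularity $|{\bf k}_1-{\bf k}_2|^{-2}$ of $f_{12}$ is integrable. The angular integrations are done in the Appendix.

The regulator leaves out internal photons whose momentum $l$ is as soft as $q$. Their size follows from the usual soft power counting. For such photons the electron loop acts as a four-leg vertex given by the Vlasov equation. Each extra leg adds an operator of the form $eF\,\partial_k/(l\cdot v)$, which has degree zero in the soft momenta and size $eA/p$. Closing the photon line then gives a relative correction of order $\alpha\,\Omega\max(\Omega,T)/p^2$, up to logarithms. This is beyond the order we keep.

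\subsection{Chirality flipping terms}

The pseudoscalar density has no response, since no pseudovector can be built from $u$ and $q$. Gauge invariance makes the scalar response proportional to $\tilde u_\mu=u_\mu-q_\mu\,(q\cdot u)/q^2$, whose time component is $-\Q^2/q^2$. With the tensor coupling treated at one loop, the vertex is
\begin{equation}
\Gamma^{LR}_\mu=\left(F_1\tilde u_\mu+iF_2\,\sigma_{\mu\nu}q^\nu\right)L,\qquad
F_1=-eG_S\,\frac{q^2}{\Q^2}\,\chi_S .
\label{vertex}
\end{equation}
Equation (\ref{genS}) thus gives $F_1$ at two loops. It is odd in $\mu$, as charge conjugation requires.

We now specialize to a degenerate gas and put
\begin{equation}
n=\frac{k_F^3}{3\pi^2},\qquad E_F=\sqrt{k_F^2+m^2},\qquad v=\frac{k_F}{E_F},\qquad
\eta=\frac12\ln\frac{1+v}{1-v}.
\end{equation}
From here on $v$ is this number, and $v^*$ denotes the quasiparticle velocity at the Fermi surface. The perturbation is a displacement $\rho(\hat{\bf k})$ of that surface. Let $\av{\cdots}$ be the average over directions, ${\cal N}=k_F^2/\pi^2$, and let $x$ and $y$ be the components of $\hat{\bf k}$ along $\boldsymbol{\Q}$ and $A_\perp$. Equation (\ref{kin}) becomes
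\begin{equation}
\Omega\,\rho=\Q\,x\,(\Lambda\rho+U+\kappa\phi)-\Omega\,y\,eA_\perp,\qquad
\Lambda\rho=v^*\rho+{\cal N}\av{f\rho'}' ,
\label{FS}
\end{equation}
where the prime refers to the second direction. The induced density is ${\cal N}\av\rho$, and the transverse current is ${\cal N}\av{y\Lambda\rho}$.

The coefficient $\kappa$ is $\partial_m\epsilon$ on the Fermi surface. It does not depend on direction, and since $\epsilon(k_F)=\mu$ it equals $(\partial\mu/\partial m)_n$. A mass shift therefore enters eq.~(\ref{FS}) exactly as a potential $\kappa\phi$ does. Hence
\begin{equation}
\chi_S=\kappa\,\chi,\qquad \kappa=\left(\frac{\partial\mu}{\partial m}\right)_{\!n},
\label{fact}
\end{equation}
which is eq.~(\ref{intro}). This step uses only isotropy and the Landau equation. It holds at any order at which that equation applies, although we use it only at two loops.

Next we determine $\Lambda$. On the Fermi surface eq.~(\ref{f}) reads
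\begin{equation}
{\cal N}f=\frac\alpha\pi\left[v^2-\frac{1-v^2}{1-\cos\theta}\right].
\end{equation}
Its Legendre moments and $v^*$ all diverge as $\lambda\to0$. They are tied together by Lorentz invariance, which gives the Baym--Chin relation \cite{bc}
\begin{equation}
v^*+{\cal N}\av{f\cos\theta}=V,\qquad V\equiv\frac{k_F}{\mu}.
\end{equation}
The eigenvalue of $\Lambda$ on harmonics of degree $\ell$ is therefore $V+{\cal N}\av{f\,(P_\ell-P_1)}$, which is finite. The classical integral
\[
\left\langle\frac{1-P_\ell(\cos\theta)}{1-\cos\theta}\right\rangle=H_\ell=\sum_{j=1}^\ell\frac1j,\qquad H_0=0,
\]
then gives
\begin{equation}
\Lambda_\ell=V+\frac\alpha\pi\left[v^2\delta_{\ell0}+(1-v^2)(H_\ell-1)\right].
\label{eig}
\end{equation}

A uniform expansion of the Fermi sphere shows that $\Lambda_0=d\mu/dk_F$. To first order this is
\[
\frac{d\mu^2}{dk_F}=2k_F+\frac{2\alpha}\pi\left(E_F-\frac{2m^2}{E_F}\right).
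\]
Integrating from $\mu=m$ at $k_F=0$ we get
\begin{equation}
\mu=E_F\left\{1+\frac\alpha{2\pi}\left[v-3(1-v^2)\eta\right]\right\},
\label{mu}
\end{equation}
in agreement with the known exchange energy \cite{ap,bc}. Differentiating at fixed $k_F$, with $\partial\eta/\partial m=-v/m$, gives
\begin{equation}
\kappa=\frac m{E_F}\left\{1+\frac{3\alpha}{2\pi}\left[v-(1+v^2)\eta\right]\right\}.
\label{kappa}
\end{equation}

It remains to solve eq.~(\ref{FS}). We write $\Lambda=V+\delta\Lambda$ and define
\begin{equation}
s=\frac{\Omega}{V\Q},\qquad g=\frac x{s-x},\qquad
\Phi(s)=\av g=\frac s2\ln\frac{s+1}{s-1}-1 .
\end{equation}
To first order in $\delta\Lambda$,
\begin{equation}
\chi={\cal N}\left\langle\Big(\frac{\Omega}{\Q x}-\Lambda\Big)^{-1}1\right\rangle
=\frac{\cal N}{V}\av g+\frac{\cal N}{V^2}\av{g\,\delta\Lambda\,g}.
\end{equation}
The last average follows from eqs.~(\ref{eig}), (\ref{simple}) and (\ref{gHg}). With $\Omega_0^2=e^2n/\mu$ we obtain
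\begin{align}
\Pi_L&=\frac{3\Omega_0^2}{V^2}\,\frac{q^2}{\Q^2}
\left\{\Phi+\frac\alpha\pi\left[v\,\Phi^2+\frac{1-v^2}{v}\,B_L\right]\right\},\label{PiL}\\
B_L&=\frac{(3s^2-2)\Phi-1}{s^2-1}.\nonumber
\end{align}
The chirality flipping form factor at two loops is then
\begin{equation}
\boxed{\;F_1=-eG_S\,\frac{m\,k_F\,\mu}{\pi^2E_F}\,\frac{q^2}{\Q^2}
\left\{\Phi+\frac\alpha\pi\left[\frac32\big(v-(1+v^2)\eta\big)\Phi+v\,\Phi^2+\frac{1-v^2}{v}\,B_L\right]\right\}.\;}
\label{F1}
\end{equation}
At one loop and for $\Q\ll\Omega$ this reduces to $-eG_S\,nm\,q^2/(E_F^2\Omega^2)$. Up to normalization, eq.~(26) of ref.~\cite{riotto} is the limit $E_F\to m$ of that expression.

For plasmon decay the one-loop value of $F_2$ will be sufficient. Its soft limit, derived in the Appendix, is
\begin{equation}
F_2=\mu_\nu-\frac{e\,m\,G_T}{\pi^2}\,J,\qquad J=\eta-v\,(1+\Phi).
\label{F2}
\end{equation}
In the time-like region $0\le J\le\eta-v$. This bounds the medium correction, in line with the conclusion of ref.~\cite{riotto} that there is no large enhancement.

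\subsection{Chirality conserving terms}

The vector coupling in eq.~(\ref{Leff}) involves the electromagnetic current itself. Its contribution to the vertex is \cite{dnp,bs}
\begin{equation}
\Gamma_\mu^{LL}=\frac{G_V}{e}\,\Pi_{\mu\nu}\gamma^\nu L,
\end{equation}
where $\Pi_{\mu\nu}$ is the irreducible self-energy, defined by $e\,\delta\av{\bar\psi\gamma_\mu\psi}=\Pi_{\mu\nu}A^\nu$. Its longitudinal part is eq.~(\ref{PiL}). For the transverse part eq.~(\ref{FS}) gives
\begin{equation}
\chi_T={\cal N}\left\langle y\Big(\Lambda^{-1}-\frac{\Q x}\Omega\Big)^{-1}y\right\rangle
={\cal N}V\av{y^2h}+{\cal N}\av{yh\,\delta\Lambda\,yh}.
\end{equation}
Using eqs.~(\ref{simple}) and (\ref{yHy}) we find
\begin{align}
\Pi_T&=\frac32\,\Omega_0^2\left\{1-(s^2-1)\Phi+\frac\alpha\pi\,\frac{1-v^2}{v}\,B_T\right\},\label{PiT}\\
B_T&=(1+\Phi)^2-3s^2\Phi .\nonumber
\end{align}

Without their explicit $\alpha/\pi$ terms, eqs.~(\ref{PiL}) and (\ref{PiT}) are the formulas of Braaten and Segel \cite{bs}, with $E_F$ replaced by the corrected chemical potential (\ref{mu}). We show in the Appendix that the relative size of the explicit terms obeys
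\begin{equation}
\left|\frac{\delta\Pi_L}{\Pi_L}\right|\le\frac\alpha\pi\,\eta,\qquad
\left|\frac{\delta\Pi_T}{\Pi_T}\right|\le\frac{\alpha}{2\pi}\,\eta
\label{bounds}
\end{equation}
throughout the time-like region, including the light cone.

\section{Plasmon decay}

We consider a degenerate gas at fixed $v$, with $T$ and $\Q$ at most of order $\Omega_0$. Since $\Omega_0^2\simeq(4\alpha/3\pi)\,v\,k_F^2$, three kinds of correction have relative order $\alpha$: the two-loop terms, the one-loop terms of order $\Omega^2/k_F^2$, and the one-loop terms of order $T^2/k_F^2$. All three are included by writing, for $X=\chi,\chi_S,\chi_T$,
\begin{equation}
X=X^{(1)}(q;n,T)+\Delta X .
\label{NLO}
\end{equation}
Here $X^{(1)}$ is the unexpanded one-loop integral given in the Appendix. The term $\Delta X$ is the two-loop part of eqs.~(\ref{PiL}), (\ref{F1}) and (\ref{PiT}) at fixed $k_F$, including the part contained in $\mu$ and $V$. By the power counting of Section 3.1, the terms left out have relative order $\alpha^2$, up to logarithms.

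Longitudinal plasmons satisfy $\varepsilon_L\equiv1-e^2\chi/\Q^2=0$, and transverse ones satisfy $q^2=\Pi_T$. Their residues are
\begin{equation}
Z_L=\frac{2}{\Omega\,\partial\varepsilon_L/\partial\Omega},\qquad
Z_T=\Big(1-\frac{\partial\Pi_T}{\partial\Omega^2}\Big)^{-1}.
\end{equation}
In the Coulomb gauge one longitudinal plasmon per unit volume has $|A_0|^2=\Omega Z_L/2\Q^2$. On its mass shell it induces the scalar density $e\chi_SA_0=R\,\Q^2A_0/e$, where $R=\chi_S/\chi$. Equations (\ref{fact}) and (\ref{NLO}) give
\begin{equation}
R=\frac{\chi_S^{(1)}}{\chi^{(1)}}\left\{1+\frac{3\alpha}{2\pi}\left[v-(1+v^2)\eta\right]\right\}.
\end{equation}

For massless neutrinos the squared scalar matrix element is $q^2$, and the two-body phase space is $1/8\pi$. Adding the final states $\nu_e\nu_\mu$ and $\bar\nu_e\bar\nu_\mu$ we find
\begin{equation}
\Gamma_{F_1}=\frac{|G_S|^2R^2}{32\pi^2\alpha}\,Z_L\,\Omega\,\Q^2q^2 .
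\label{GF1}
\end{equation}
The interference with $F_2$ is antisymmetric in the two neutrino momenta and integrates to zero. The other rates keep their standard form \cite{bs,hrw}:
\begin{align}
\Gamma_{F_2}^L&=\frac{|F_2|^2}{24\pi}\,Z_L\Omega\,q^2, &
\Gamma_{F_2}^T&=\frac{|F_2|^2}{24\pi}\,\frac{Z_Tq^4}{\Omega},\nonumber\\
\Gamma_V^L&=\frac{G_V^2}{96\pi^2\alpha}\,Z_L\Omega\,q^4, &
\Gamma_V^T&=\frac{G_V^2}{96\pi^2\alpha}\,\frac{Z_Tq^6}{\Omega}.
\label{rates}
\end{align}
The dispersion relations and residues are now those that follow from eq.~(\ref{NLO}).

The two remaining couplings are needed only at one loop. The axial amplitude is smaller than the vector one by a factor of order $\Q/k_F$, and the two do not interfere in the total rate. Its contribution is thus of relative order $\alpha$ and is the one given in ref.~\cite{bs}. Similarly, for $\Q\sim\Omega$ the medium part of the tensor amplitude is smaller than the scalar amplitude by a factor of order $\Omega/k_F$. Its two-loop correction changes $\Gamma_{F_1}+\Gamma_{F_2}$ at relative order $\alpha^{3/2}$ at most, whatever the size of $\mu_\nu$. With the axial term added, eqs.~(\ref{GF1}) and (\ref{rates}) therefore give the rates through relative order $\alpha$.

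For long wavelengths and $T\ll\Omega_0$ everything can be written out. Expanding eq.~(\ref{PiL}) at large $s$ and adding the one-loop term (\ref{pow}), we have
\begin{equation}
\varepsilon_L=1-\frac{\Omega_0^2}{\Omega^2}\left(1+\beta\,\frac{\Q^2}{\Omega^2}\right)
-\frac\alpha\pi\left(d_0+d_1\frac{\Q^2}{\Omega^2}\right)+{\cal O}(\Q^4),
\end{equation}
where
\begin{equation}
\beta=\frac35V^2+\frac{\alpha v}{\pi}\left(\frac{v^2}3-\frac{1-v^2}5\right),\quad
d_0=\frac23(\eta-v)+\frac{v^3}9,\quad d_1=-\frac23v^3+\frac25v^5 .
\label{d}
\end{equation}
The dispersion relation is $\Omega^2=\Omega_p^2+b\,\Q^2$, with $b=\beta+\alpha d_1/\pi$. Explicitly,
\begin{align}
\Omega_p^2&=\frac{e^2n}{E_F}\left\{1+\frac\alpha\pi\left[d_0-\frac v2+\frac32(1-v^2)\eta\right]\right\},\\
b&=\frac35v^2+\frac\alpha\pi\left[-\frac v5-\frac{11}{15}v^3+\frac25v^5+\frac95v^2(1-v^2)\eta\right].\label{b}
\end{align}
At $\Q=0$, using eq.~(\ref{powS}), the residue and the ratio $R$ are
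\begin{equation}
Z_0=1+\frac\alpha\pi d_0,\qquad
R_0=\kappa\left[1+\frac\alpha\pi\left(\frac{v^3}3-d_0\right)\right].
\end{equation}

As $\Q\to0$ we have $\Gamma_{F_1}\propto R_0^2Z_0\Omega_p^3\Q^2$ and $\Gamma_V\propto Z_0\Omega_p^5$. At fixed density each rate equals its leading-order value times $1+(\alpha/\pi)\,\delta$, with
\begin{align}
\delta_{F_1}&=\frac{23}{12}v+\frac{13}{18}v^3-\left(\frac5{12}+\frac{21}4v^2\right)\eta,\\
\delta_V&=-\frac{43}{12}v+\frac7{18}v^3+\left(\frac{73}{12}-\frac{15}4v^2\right)\eta .
\end{align}
The second line is the correction to the SM decay rate of a plasmon at rest. For $v=0.7$ the two rates change by $-0.23\%$ and $+0.30\%$. For $v=0.95$ they change by $-1.6\%$ and $+0.44\%$.

The energy lost per unit volume and time through $F_1$ is
\begin{equation}
W_{F_1}=\int_{q^2>0}\frac{d^3\Q}{(2\pi)^3}\,\frac{\Omega\,\Gamma_{F_1}}{{\rm e}^{\Omega/T}-1}.
\end{equation}
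For $T\ll b\,\Omega_p$ the integral is Gaussian and gives
\begin{equation}
W_{F_1}=\frac{3|G_S|^2R_0^2Z_0\,\Omega_p^4}{32\pi^2\alpha\,(2\pi)^{3/2}}
\left(\frac{\Omega_pT}{b}\right)^{5/2}{\rm e}^{-\Omega_p/T}
\left[1+{\cal O}\Big(\frac T{b\,\Omega_p}\Big)\right].
\end{equation}
This replaces the estimate of ref.~\cite{riotto}.

Finally, the residue cancels in the comparison with the magnetic moment:
\begin{equation}
\frac{\Gamma_{F_1}}{\Gamma^L_{F_2}}=\frac{3}{4\pi\alpha}\,\frac{|G_S|^2R^2\Q^2}{|F_2|^2}.
\end{equation}
Suppose that $\mu_\nu$ comes from the electron loop itself, so that $\mu_\nu\simeq(emG_T/2\pi^2)\ln(\tilde m^2/m^2)$, with $\tilde m$ the scalar mass. For $G_T=G_S/2$ the leading-order ratio is
\begin{equation}
\frac{\Gamma_{F_1}}{\Gamma^L_{F_2}}\simeq\frac{4\pi v^3}{\alpha\,[\ln(\tilde m^2/m^2)-2J]^2}\,\frac{\Q^2}{\Omega_0^2}.
\end{equation}
The coefficient of $\Q^2/\Omega_0^2$ is close to one for $v=0.7$ and $\tilde m=100$ GeV. If a heavier lepton generates a larger $\mu_\nu$, the ratio falls as $1/|F_2|^2$.

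\section{Conclusions}

We have extended the chirality flipping form factor $F_1$ of ref.~\cite{riotto}, and the vector part of the neutrino electromagnetic vertex, to two loops. Equations (\ref{genS})--(\ref{genT}) hold for soft photons at any temperature, chemical potential and electron mass. In a degenerate gas they reduce to the elementary expressions (\ref{PiL}), (\ref{F1}) and (\ref{PiT}), which connect the known non-relativistic and massless self-energies. The same function $\chi_S$ gives the two-loop mixing of a light scalar with the longitudinal plasmon.

These results determine the plasmon decay rates of a degenerate gas at next-to-leading order. At long wavelengths the corrections are a few parts in a thousand for $v=0.7$, and the correction to the $F_1$ channel exceeds one percent in a relativistic gas. We have not included electron--ion collisions and correlations, which need not be smaller than these corrections for highly charged ions. Nor have we considered emission processes other than plasmon decay.

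\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection*{One-loop integrals}

The electron contribution to the response of $\bar\psi\Gamma_A\psi$ to a source coupled to $\bar\psi\Gamma_B\psi$ is
\[
\int\!\frac{d^3k}{(2\pi)^3}\frac{n_-}{2E}\,{\rm tr}\left\{(\not\!k+m)\left[\Gamma_A\frac{\not\!k+\not\!q+m}{q^2+2k\cdot q}\Gamma_B
+\Gamma_B\frac{\not\!k-\not\!q+m}{q^2-2k\cdot q}\Gamma_A\right]\right\},
\]
where $n_\mp$ are the free electron and positron distributions. Positrons follow by charge conjugation. Put $\xi=k/E$ and $D=4(k\cdot q)^2-q^4$. The traces give
\begin{align}
\chi^{(1)}&=8\Q^2\int\frac{d^3k}{(2\pi)^3}\,(n_-+n_+)\,\frac{E\,(1-\xi^2x^2)}{D},\\
\chi_S^{(1)}&=8m\Q\int\frac{d^3k}{(2\pi)^3}\,(n_--n_+)\,\frac{\Q-\Omega\,\xi x}{D},\\
\chi_T^{(1)}&=8\int\frac{d^3k}{(2\pi)^3}\,(n_-+n_+)\,\frac{(k\cdot q)^2-q^2k^2y^2}{E\,D},\\
F_2&=\mu_\nu-8\,e\,m\,G_T\int\frac{d^3k}{(2\pi)^3}\,(n_-+n_+)\,\frac{q^2}{E\,D}.
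\end{align}
The renormalized vacuum polarization is of relative order $\alpha q^2/m^2$, which is ${\cal O}(\alpha^2)$ at fixed $v$.

In the soft limit at $T=0$ the last integral equals $J/8\pi^2$, with
\[
J=\int_0^v\frac{\xi^2\,d\xi}{1-\xi^2}\,\frac{q^2}{\Omega^2-\xi^2\Q^2}.
\]
Partial fractions give eq.~(\ref{F2}). For $q^2\ge0$ the second factor lies between 0 and 1, so $0\le J\le\eta-v$.

Expanding $1/D$ to first order in $q^4$ gives the correction to the soft limit of $\chi^{(1)}$:
\begin{equation}
\frac{e^2\,\delta\chi^{(1)}}{\Q^2}=\frac\alpha\pi\int_0^v\frac{\xi^2d\xi}{1-\xi^2}
\left\langle\frac{q^4\,(1-\xi^2x^2)}{(\Omega-\Q\xi x)^4}\right\rangle .
\label{pow}
\end{equation}
The average is $1-\xi^2/3-2(1-\xi^2)^2\Q^2/\Omega^2+\dots$, which yields $d_0$ and $d_1$ in eq.~(\ref{d}). For $\Q\to0$ the radial integrand of $\chi_S^{(1)}$ is proportional to the derivative of $k^3/(4E^2-\Omega^2)$. Hence, on the plasmon shell,
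\begin{equation}
\chi_S^{(1)}\to\frac{4\,n\,m\,\Q^2}{\Omega^2(4E_F^2-\Omega^2)}
\simeq\frac{n\,m\,\Q^2}{E_F^2\Omega^2}\left(1+\frac{\alpha v^3}{3\pi}\right).
\label{powS}
\end{equation}

\subsection*{Degenerate limit}

With $h=s/(s-x)$, direct integration gives
\begin{equation}
\av{g^2}=\frac1{s^2-1}-2\Phi,\qquad
\av{y^2h}=\frac{1-(s^2-1)\Phi}{2},\qquad
\av{y^2h^2}=s^2\Phi .
\label{simple}
\end{equation}
Let $H$ be the operator with eigenvalues $H_\ell$. By the integral preceding eq.~(\ref{eig}), its quadratic form is
\begin{equation}
\av{\varphi H\varphi}=\frac12\left\langle\!\!\left\langle\frac{(\varphi-\varphi')^2}{1-\cos\theta}\right\rangle\!\!\right\rangle .
\label{form}
\end{equation}
The azimuthal average of $1/(1-\cos\theta)$ is $1/|x-x'|$. Therefore
\begin{equation}
\av{gHg}=\frac{s^2}8\int_{-1}^1\!\int_{-1}^1\frac{|x-x'|\,dx\,dx'}{(s-x)^2(s-x')^2}=\frac{s^2\Phi}{s^2-1},
\label{gHg}
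\end{equation}
and $\av{g(H-1)g}=B_L$.

For the transverse case we sum over the two components of $\hat{\bf k}_\perp$. Since $xh=s(h-1)$,
\begin{align*}
|\hat{\bf k}_\perp h-\hat{\bf k}'_\perp h'|^2
&=2hh'(1-\cos\theta)+(h-h')^2-(xh-x'h')^2\\
&=2hh'(1-\cos\theta)-(s^2-1)(g-g')^2 .
\end{align*}
Inserting this in eq.~(\ref{form}) gives
\begin{equation}
2\av{yh\,H\,yh}=\av h^2-(s^2-1)\av{gHg}=(1+\Phi)^2-s^2\Phi ,
\label{yHy}
\end{equation}
and $2\av{yh\,(H-1)\,yh}=B_T$.

To prove eq.~(\ref{bounds}) we use $\Phi=\sum_{j\ge1}s^{-2j}/(2j+1)$. Since $3\le2j+1\le3^j$,
\[
\frac1{3s^2-1}\le\Phi\le\frac1{3(s^2-1)} .
\]
Thus $t=(3s^2-1)\Phi-1$ lies between $0$ and $2\Phi$. Now $(s^2-1)B_L=t-\Phi$ and $B_T=\Phi^2+\Phi-t$, so
\[
|B_L|\le\frac\Phi{s^2-1},\qquad |B_T|\le\Phi(1+\Phi),\qquad 1-(s^2-1)\Phi\ge\frac23 .
\]
In the correction terms the time-like region is $s\ge1/v$. There $(1-v^2)/(s^2-1)\le v^2$ and $v(1+\Phi)\le\eta$. Substitution in eqs.~(\ref{PiL}) and (\ref{PiT}) gives the two bounds.

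\subsection*{Arbitrary temperature}

In this subsection $k_i=|{\bf k}_i|$. The Legendre expansion of eq.~(\ref{f}) is $f_{12}=\sum_\ell(2\ell+1)f_\ell P_\ell(\cos\theta)$, with
\begin{equation}
f_\ell=\frac{e^2}{4E_1E_2}\left[\delta_{\ell0}-\frac{c_1c_2m^2}{k_1k_2}\,Q_\ell(z)\right],\qquad
z=\frac{E_1E_2-c_1c_2m^2}{k_1k_2}\ge1 .
\end{equation}
Here $Q_\ell$ is the Legendre function of the second kind. Only $f_0$ enters eq.~(\ref{eps}). With $s_i=\Omega E_i/\Q k_i$, the addition theorem gives the angular averages in eqs.~(\ref{genS})--(\ref{genT}):
\begin{align}
\av{\av{g_1f_{12}g_2}}&=\sum_{\ell\ge0}(2\ell+1)\,f_\ell\,a_\ell(s_1)\,a_\ell(s_2),\\
\av{\av{y_1h_1f_{12}\,y_2h_2}}&=\sum_{\ell\ge1}\frac{\ell(\ell+1)}{2(2\ell+1)}\,f_\ell\,t_\ell(s_1)\,t_\ell(s_2),
\end{align}
where $a_\ell(s)=sQ_\ell(s)-\delta_{\ell0}$ and $t_\ell(s)=s\,[Q_{\ell-1}(s)-Q_{\ell+1}(s)]$. The series converge geometrically for $s_i>1$. The two remaining radial integrals have only a logarithmic singularity at $k_1=k_2$.

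\subsection*{Ultrarelativistic and non-relativistic limits}

For $m\to0$ we have $f_{12}=e^2/4k_1k_2$ and $\epsilon^2=k^2+M^2$, with $M^2=e^2(T^2+\mu^2/\pi^2)/4$. Now $s=\Omega/\Q$. We use $\epsilon$ as the integration variable. Then $k^2$ is shifted by $-M^2$ and the velocity by $-M^2/2\epsilon^2$. Also $\sum_c\int d\epsilon\,w=1$ and $\sum_cc\int d\epsilon\,\epsilon\,w=\mu$.

The single integrals in eqs.~(\ref{genL}) and (\ref{genT}) are shifted by $-(M^2/\pi^2)\av{g+g^2/2}$ and $-(M^2/\pi^2)\av{y^2h+y^2h^2/2}$. The double integrals are $e^2\mu^2\Phi^2/4\pi^4$ and zero. With eq.~(\ref{simple}) the two-loop terms become
\begin{align}
\Pi_L^{(2)}&=-\frac{e^4}{8\pi^2}\Big(T^2+\frac{\mu^2}{\pi^2}\Big)+\frac{e^4\mu^2}{4\pi^4}(s^2-1)\,\Phi^2,\\
\Pi_T^{(2)}&=-\frac{e^4}{8\pi^2}\Big(T^2+\frac{\mu^2}{\pi^2}\Big)(1+\Phi).
\end{align}
These agree with the diagrammatic results of refs.~\cite{ccs,gorda}. At $T=0$ they also follow from eqs.~(\ref{mu}), (\ref{PiL}) and (\ref{PiT}).

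In the same limit eq.~(\ref{kappa}) gives $m\kappa\simeq(m^2/E_F)[1-(3\alpha/\pi)\ln(E_F/m)]$, keeping only the logarithmic correction. This is the square of the running mass at the scale $E_F$, divided by $E_F$, as the renormalization group requires.

For $v\ll1$, eq.~(\ref{b}) becomes
\[
b=\frac35v^2-\frac{\alpha v}{5\pi}=\frac35v^2-\frac3{20}\frac{\Omega_p^2}{k_F^2},
\]
which is the known exchange correction to the plasmon dispersion \cite{np}.

\end{document}
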